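\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\hb}{\bar h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Covering radius and homological connectivity]{Determinantal point processes on manifolds: covering radius and homological connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limit law of the radius at which balls around the points of a determinantal process cover a closed manifold of dimension $d\ge2$. We also find, for each $k\geq1$, the limit law of the radius at which their union acquires the $k$-th homology of the manifold. The processes come from spherical harmonics of one degree, from Laplace eigenfunctions on any closed Riemannian manifold, and from Bergman kernels on any polarized K\"ahler manifold. We first prove a comparison principle for rare events of general determinantal processes. Together with estimates at the edge of a large hole, it gives a Poisson limit for the multivariate statistics that count critical simplices, and the topological results follow.
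\end{abstract}

\section{Introduction}

Determinantal point processes describe free fermions and the eigenvalues of several random matrix ensembles. Their points repel, so they should sample a manifold more efficiently than independent points do. Feng, G\"otze and Yao \cite{FGY} studied multivariate linear statistics of such a process on the sphere, for example the numbers of close pairs and triangles. They named the topology of random complexes as a purpose of these counts. In this paper we answer the basic topological question: how large must the balls around the points be for their union to have the homology of the manifold?

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$. The determinantal process with kernel $K$ has the joint intensities $\det(K(x_i,x_j))$. We consider three families of such processes $\Phi_n$, each with a scale $\lambda_n\to\infty$. The kernel $K_n$ is always that of an orthogonal projection.
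\begin{enumerate}
\item[(I)] $M=S^d$, and $K_n$ projects onto the spherical harmonics of degree $n$, as in \cite{FGY}. The intensity is constant, and we call it $\lambda_n^d$. Under this heading we also allow the Poisson process of intensity $\lambda_n^d$ on any $M$.
\item[(II)] $M$ is arbitrary, and $K_n$ projects onto the eigenfunctions of $-\Delta$ with eigenvalue at most $\lambda_n^2$. This is the harmonic ensemble \cite{BMO,KS}.
\item[(III)] $M$ has complex dimension $m=d/2$ and carries a Hermitian holomorphic line bundle $\mathsf L$ with curvature $\Theta$, such that $\frac i2\Theta$ is the K\"ahler form of $g$. Here $K_n$ projects onto $H^0(M,\mathsf L^n)$ and $\lambda_n=\sqrt n$ \cite{Be}. On the round $2$-sphere this is the spherical ensemble of random matrix theory.
\end{enumerate}
\emph{From now on lengths and volumes refer to the metric $\lambda_n^2g$}, and $V=V_n$ is the volume of $M$. It is comparable to the expected number of points.

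Let $U_s$ be the union of the open balls $B(x,s)$, $x\in\Phi_n$. Below the convexity radius, $U_s$ is homotopy equivalent to the \v Cech complex of $\Phi_n$. Using homology with coefficients in $\mathbb Z/2$, we define the thresholds
\[
T_k:=\inf\{s_0: H_k(U_s)\to H_k(M)\text{ is an isomorphism for all }s\ge s_0\}.
\]
A proper open subset of $M$ has $H_d=0$. Thus $T_d$ is the \emph{covering radius} $\max_z\dist(z,\Phi_n)$.

Locally $\Phi_n$ converges to a stationary process $X$ on $\R^d$. In case (I) it is the Poisson process of intensity one. In cases (II) and (III) it is determinantal, with the respective kernels
\[
K(x,y)=\frac1{(2\pi)^d}\int_{|\xi|<1}e^{i(x-y)\cdot\xi}d\xi,\qquad
K(x,y)=\frac1{\pi^m}e^{x\cdot\bar y-|x|^2/2-|y|^2/2}.
\]
Let $B_s$ be the centered Euclidean ball of radius $s$, and let $\kappa_d=\vol B_1$. The hole probability and its hazard rate are
\[
p(s):=\P(X\cap B_s=\emptyset),\qquad h(s):=-p'(s)/p(s).
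\]
We first record the growth of $h$.

\begin{thm}\label{hazard}
As $s\to\infty$ we have $h(s)\sim\beta s^a$, where $(a,\beta)$ equals
\[
(d-1,\,d\kappa_d),\qquad \Big(d,\,\frac2{(d+1)!}\Big),\qquad \Big(2m+1,\,\frac2{(m+1)!}\Big)
\]
in cases (I), (II) and (III), respectively.
\end{thm}

For $1\le k\le d$, let $\Theta_k$ be the set of tuples $\theta=(\theta_0,\dots,\theta_k)$ of affinely independent unit vectors in $\R^d$ whose convex hull contains $0$ in its relative interior. We call $\{x_0,\dots,x_k\}\subset\Phi_n$ a \emph{critical $k$-simplex}, with center $z$ and radius $s$, if
\[
x_i=\exp_z(s\theta_i)\ \text{ for some }\theta\in\Theta_k,\qquad B(z,s)\cap\Phi_n=\emptyset .
\]
Here $T_zM$ is identified isometrically with $\R^d$. We require $s<\ep_0\lambda_n$ for a small $\ep_0=\ep_0(M,g)$, so that the simplex determines $z$ and $s$.

Let $(k+1)!\,\gamma_{d,k}$ be the Lebesgue measure of the set of tuples $(z+s\theta_i)_{i=0}^k$ with $z\in[0,1]^d$, $s<1$ and $\theta\in\Theta_k$. Put $C_{d,k}:=dk\,\gamma_{d,k}/(d\kappa_d)^{k+1}$, and let $r_{n,k}$ be the largest solution $s$ of
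\begin{equation}\label{center}
C_{d,k}\,V\,s^{k-d}\,h(s)^k\,p(s)=1.
\end{equation}
A critical $k$-simplex receives the \emph{mark} $\big(k,\,z,\,h(r_{n,k})(s-r_{n,k})\big)$. Let $L_n(G)$ be the number of critical simplices with mark in $G$. This is a multivariate linear statistic in which each term carries the indicator of an empty ball. Let $\mu$ be the product of counting measure on $\{1,\dots,d\}$, normalized volume on $M$, and $e^{-t}dt$.

\begin{thm}\label{poisson}
In all three cases, for every $t_0\in\R$ and every Borel set $G\subset\{1,\dots,d\}\times M\times[t_0,\infty)$, the statistic $L_n(G)$ converges in distribution to a Poisson variable with mean $\mu(G)$.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
In all three cases the variables
\[
h(r_{n,k})\,(T_k-r_{n,k}),\qquad k\in\{1,\dots,d-2\}\cup\{d\},
\]
converge jointly to independent variables with the Gumbel distribution function $\exp(-e^{-t})$. Moreover,
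\[
\P\big(h(r_{n,d})(T_{d-1}-r_{n,d})\le t\big)\to(1+e^{-t})\exp(-e^{-t}).
\]
\end{thm}

Theorems \ref{hazard} and \ref{main} give an explicit law of large numbers.

\begin{cor}
For $1\le k\le d$, in probability,
\[
T_k\sim\begin{cases}
(\kappa_d^{-1}\log V)^{1/d}&\text{in case (I)},\\
\big(\tfrac12(d+1)\,(d+1)!\,\log V\big)^{1/(d+1)}&\text{in case (II)},\\
\big((m+1)\,(m+1)!\,\log V\big)^{1/(d+2)}&\text{in case (III)}.
\end{cases}
\]
\end{cor}

Thus the process of \cite{FGY} has the same thresholds as independent points, with the same fluctuations. The other two families need a smaller power of $\log V$. For example, in the original metric the harmonic ensemble on any closed surface has covering radius $(18\log\lambda_n)^{1/3}\lambda_n^{-1}(1+o(1))$. In cases (II) and (III) the centering \eqref{center} is given by a Fredholm determinant, and we expand it only to leading order. We do not treat $T_0$.

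For independent points, the Gumbel law of the covering radius is due to Janson \cite{Ja}. Bobrowski and Weinberger \cite{BW} located $T_k$ on the flat torus up to a window of $\log\log V$ fluctuation units. Bobrowski and Oliveira \cite{BO} extended this to closed manifolds. The exact limit laws were then found by Bobrowski \cite{Bo} for Poisson points on the flat torus. The plan of reducing $T_k$ to the last critical simplices comes from these papers. As far as we know, on curved manifolds Theorem \ref{main} is new for $k\le d-2$ even for Poisson points.

For determinantal processes in dimension one, the size of the largest gap was found by Ben Arous and Bourgade \cite{BB} and its Gumbel law by Feng and Wei \cite{FW}. In higher dimension, Yogeshwaran and Adler \cite{YA} studied the orders of topological thresholds for stationary processes, including the Ginibre process. Otto \cite{Ot} and Lopatto and Otto \cite{LO} treated the largest nearest neighbor distance of Ginibre points. Gaussian limits for geometric and energy statistics, which concern typical rather than extreme events, are proved in \cite{BYY,CXY,Wu}. We know of no earlier limit law for the covering radius or for $T_k$ in cases (II) and (III). The leading term of $\log p$ behind Theorem \ref{hazard} is not new. It is classical for the Ginibre process \cite{Fo}, and in case (II) it was derived by Gouraud, Le Doussal and Schehr \cite{GLS}, whose angular decomposition we use.

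The proofs rest on three observations. First, a small change of kernel changes the probability of an event that forces a hole by a small \emph{multiple} of the hole probability. This replaces $\Phi_n$ by independent copies of $X$, and needs no pointwise decay of $K_n$. Second, when $d\ge2$ the points on the edge of a large hole decorrelate, and their intensity is read off from $h$. This is why the single formula \eqref{center} covers all three families. Third, the last uncovered regions are so small that they are almost convex. This gives a short passage from critical simplices to homology.

\bigskip
\emph{Notation.} The positive constants $c$ and $C$ do not depend on $n$ and may change between occurrences. A set is \emph{empty} if it contains no point of the process under discussion. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\sigma_s=d\kappa_ds^{d-1}$ for the area of $\partial B_s$.

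\section{A comparison principle for determinantal laws}

Let $0\le K\le1$ be a locally trace class Hermitian kernel. A bounded set $B$ is empty with probability $p_K(B)=\det(1-\1_BK\1_B)$. This decreases in $K$ and is at most $\exp(-\tr\1_BK\1_B)$. Fischer's inequality gives
\begin{equation}\label{fischer}
p_K(B\cup B')\le p_K(B)\,p_K(B')\qquad\text{for disjoint }B,B'.
\end{equation}
If $K$ is trace class and $\|K\|<1$, the process has the Janossy densities
\begin{equation}\label{janossy}
\det(1-K)\det\big(\mathcal L(x_i,x_j)\big),\qquad \mathcal L=(1-K)^{-1}-1 .
\end{equation}
See \cite{ST} for these facts.

\begin{defn}
The law $P$ of a point process is \emph{$\ep$-close} to the law $P'$ if
\[
|P(E)-P'(E)|\le\ep\,P'(B\text{ is empty})
\]
for every Borel set $B$ and every event $E\subset\{B\text{ is empty}\}$.
\end{defn}

\begin{lem}\label{compare}
Let $0<\ep\le1/2$ and $0<\eta<1$.
\begin{enumerate}
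\item If $K,K'$ are trace class, $0\le K,K'\le1-\eta$ and $\|K-K'\|_1\le\ep\eta$, then $P_K$ is $(e^{2\ep}-1)$-close to $P_{K'}$.
\item On a space of volume $v$, suppose that $\|K\|\le\ep$ and $|K(x,x)-1|\le\ep$. Then $P_K$ is $(e^{5\ep v}-1)$-close to the Poisson process of intensity one. So is any Poisson process whose intensity is within $\ep$ of one.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a third law $P''$ satisfies $P,P'\le e^\delta P''$ as measures. Suppose also that its hole probabilities satisfy $p''(B)\le\min\{p(B),p'(B)\}$ for all $B$. The measure $e^\delta P''-P$ is nonnegative and gives mass at most $(e^\delta-1)p''(B)$ to $\{B\text{ is empty}\}$. Hence
\[
0\le e^\delta P''(E)-P(E)\le(e^\delta-1)p'(B),
\]
and the same holds with $P'(E)$ in place of $P(E)$. So $P$ is $(e^\delta-1)$-close to $P'$. It remains to find $P''$.

In (1), take the kernel $K''=K'+(K-K')_+$. It dominates $K$ and $K'$, which gives the condition on holes, and $K''\le1-\eta/2$. Since $\mathcal L\le\mathcal L''$, formula \eqref{janossy} gives
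\[
P_K\le\frac{\det(1-K)}{\det(1-K'')}P_{K''}\le\exp\Big(\frac2\eta\tr(K''-K)\Big)P_{K''}\le e^{2\ep}P_{K''}.
\]
The same bound holds for $K'$.

In (2), let $P''$ be Poisson with intensity $f=(1+\ep)/(1-\ep)$. Then $\mathcal L(x,x)\le f$. By Hadamard's inequality, $P_K\le\det(1-K)e^{fv}P''\le e^{5\ep v}P''$. Also $-\log p_K(B)\le f\vol B$. Both properties are immediate for the Poisson processes in the statement.
\end{proof}

A similar comparison with Poisson densities appears in \cite{GY}.

Now let $K$ be the continuous kernel of the projection onto a space $\cH\subset L^2(\R^d)$, and put $e_x=K(\cdot,x)$. For a bounded set $B$, let $S_B$ be the compression of $\1_{B^c}$ to $\cH$, so that $p_K(B)=\det S_B$. When $S_B$ is invertible, we set
\[
K^B(x,y):=\langle S_B^{-1}e_y,e_x\rangle .
\]
This is the reproducing kernel of $\cH$ for the norm of $L^2(B^c)$, and $K^B(x,x)\ge K(x,x)$.

\begin{lem}\label{palm}
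Let $B=B(x_0,\dots,x_k)$ depend measurably on the tuple, with $S_B$ invertible. The tuples of distinct points of the process for which the remaining points avoid $B$ have intensity $p_K(B)\det(K^B(x_i,x_j))$. Given such a tuple, in the Palm sense, the number of remaining points in a bounded set $A\subset B^c$ has mean at most $\int_AK^B(y,y)dy$. It vanishes with probability at most
\[
\exp\Big(k+1-\int_AK^B(y,y)dy\Big).
\]
The last bound also holds with $k=-1$, that is, given only that $B$ is empty.
\end{lem}

\begin{proof}
The reduced Palm process is the determinantal process of the subspace $\cH'$ of functions vanishing at $x_0,\dots,x_k$ \cite{ST}. By the identity for complementary minors of $S_B$ and $S_B^{-1}$, it avoids $B$ with probability
\[
\det S_B\cdot\det(K^B(x_i,x_j))/\det(K(x_i,x_j)).
\]
Conditioned on this event, it is the determinantal process of $\1_{B^c}\cH'$ \cite{Bu}. This subspace has codimension $k+1$ in $\1_{B^c}\cH$. So the mean number of points in $A$ is below $\int_AK^B(y,y)dy$ by at least $0$ and at most $k+1$.
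\end{proof}

For the unit Poisson process, Lemma \ref{palm} holds with $K^B(x,x)=1$ and $K^B(x,y)=0$ for $x\ne y$. We use this convention in case (I).

\section{Properties of the kernels}

\subsection{Preliminaries}\label{prelim}
Consider $X$ in cases (II) and (III), and write $K^s=K^{B_s}$. Lemma \ref{gap} below shows that this kernel is well defined. The function $K^s(x,x)$ is radial, and differentiation of $\log\det S_{B_s}$ gives $h(s)=\sigma_sK^s(x,x)$ for $|x|=s$. The splitting of $\cH$ by angular degree is orthogonal in $L^2(B_s^c)$ too. Therefore, for unit vectors $\theta,\theta'$,
\begin{equation}\label{sectors}
\sigma_sK^s(s\theta,s\theta')=\sum_{\ell\ge0}\eta_\ell(s)Y_\ell(\theta,\theta'),\qquad h(s)=\sum_{\ell\ge0}N_\ell\,\eta_\ell(s),
\end{equation}
where $N_\ell=Y_\ell(\theta,\theta)$ and the terms are as follows.

In case (II), $Y_\ell$ is the reproducing kernel of the harmonics of degree $\ell$ on $S^{d-1}$, for the uniform probability measure. Thus $N_\ell\sim2\ell^{d-2}/(d-2)!$. Put $\nu=\ell+(d-2)/2$. The radial parts of degree $\ell$ are $t^{-(d-1)/2}F(t)$, with $F$ in the range of the Bessel projection
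\[
\mathcal B_\nu(t,t')=\sqrt{tt'}\int_0^1J_\nu(t\xi)J_\nu(t'\xi)\,\xi\,d\xi\qquad\text{on }L^2(0,\infty).
\]
We have $\eta_\ell=\chi_\nu$, where
\[
\chi_\nu(s):=\sup_F\frac{|F(s)|^2}{\int_s^\infty|F|^2}=-\frac d{ds}\log\det\big(1-\mathcal B_\nu|_{(0,s)}\big).
\]
Let $2\nu$ be any nonnegative integer. By the Paley--Wiener theorem in dimension $2\nu+2$, the range of $\mathcal B_\nu$ consists of those $F\in L^2$ for which $t^{-\nu-1/2}F(t)$ is even, entire and of exponential type at most $1$. The substitution $t=s\sqrt{1+v^2}$ gives
\begin{equation}\label{chi}
s\chi_\nu(s)=\sup\Big\{\frac{|\varphi(0)|^2}{\int_0^\infty(1+v^2)^\nu|\varphi(v)|^2v\,dv}:\ \varphi\text{ even, entire, of type}\le s\Big\}.
\end{equation}
So $s\chi_\nu(s)$ is nondecreasing in $s$ and nonincreasing in $\nu$. For $\nu=0$, the planar Paley--Wiener kernel at the origin gives $\chi_0(s)=s/2$.

In case (III), $N_\ell=\binom{\ell+m-1}{m-1}$ and $Y_\ell=N_\ell\,(\theta\cdot\bar\theta')^\ell$. Computing the norms of monomials, we get for $|x|=t$
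\begin{equation}\label{fock}
\sigma_tK^s(x,x)=\sum_\ell N_\ell f_\ell(t),\qquad f_\ell(t)=\frac{2t^{2\ell+2m-1}e^{-t^2}}{\Gamma(\ell+m,s^2)},
\end{equation}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function. In particular
\begin{equation}\label{focketa}
\eta_\ell(s)=f_\ell(s)=2s\Big(\int_0^\infty(1+u/s^2)^{\ell+m-1}e^{-u}du\Big)^{-1}.
\end{equation}
For $\ell\ge4s^2$ we have $\Gamma(\ell+m,s^2)\ge\Gamma(\ell+m)/2$. By the Poisson tail bound, these terms contribute $o(1)$ to \eqref{fock}, uniformly for $s\le t\le s+1$.

In both cases $N_\ell$ is nondecreasing, $\eta_\ell(s)$ is nonincreasing in $\ell$, and $\eta_\ell(s)\le2s$.

\subsection{Estimates near a hole}
We state three lemmas and then prove them. From Lemma \ref{edge} on we use Theorem \ref{hazard}, whose proof in Section \ref{sec:hazard} relies only on Section \ref{prelim} and Lemma \ref{gap}.

\begin{lem}\label{gap}
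For $s\ge1$, $\|S_{B_s}^{-1}\|$ is at most $e^{Cs}$ in case (II) and at most $e^{s^2}$ in case (III).
\end{lem}

\begin{lem}\label{edge}
In all cases the following hold as $s\to\infty$.
\begin{enumerate}
\item $\sigma_sK^s(x,x)\sim h(s)$, uniformly for $s\le|x|\le s+\log^2s/h(s)$.
\item $\sigma_sK^s(s\theta,s\theta')=o(h(s))$ for fixed unit vectors $\theta\ne\theta'$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lune}
Fix $b\ge0$ and write $h=h(s)$. For large $s$ and $|y|\ge40b/h$, the set $A=\{x:|x|>s+b/h,\ |x-y|<s-b/h\}$ satisfies
\[
\int_AK^s(x,x)dx\ge c\min\{h|y|,\log^2s\},\qquad c=c(d)>0.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{gap}]
In case (III) the eigenvalues of $S_{B_s}$ are $\Gamma(\ell+m,s^2)/\Gamma(\ell+m)\ge e^{-s^2}$.

In case (II), let $u\in\cH$ and $u^*=\max_{B_s^c}|u|$. A line meets $B_s$ in an interval $(-\alpha,\alpha)$ with $0\le\alpha\le s$. On this line $u$ is bounded, entire and of type at most $1$. The Phragm\'en--Lindel\"of principle in $\mathbb C\setminus\{t\in\R:|t|\ge\alpha\}$ gives
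\begin{equation}\label{PL}
|u(\zeta)|\le u^*\exp\big|\operatorname{Im}\sqrt{\zeta^2-\alpha^2}\big| .
\end{equation}
The exponent is bounded if $\zeta$ is within $1/s$ of a real $t$ with $|t|\ge\alpha$. By Cauchy's estimate, $|\nabla u|\le Csu^*$ within distance $1/(2s)$ of $B_s^c$. Hence $|u|\ge u^*/2$ on a subset of $B_s^c$ of volume $cs^{-d}$, and
\begin{equation}\label{markov}
u^*\le Cs^{d/2}\|u\|_{L^2(B_s^c)},\qquad \sup_{B_s^c}|\nabla u|\le Cs^{1+d/2}\|u\|_{L^2(B_s^c)} .
\end{equation}
Also \eqref{PL} gives $|u|\le e^su^*$ on $B_s$. Therefore $\|u\|_{L^2(\R^d)}^2\le e^{Cs}\|u\|^2_{L^2(B_s^c)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
Case (I) is trivial.

(1) In case (II), $K^s(x,x)^{1/2}$ is the norm of evaluation at $x$, and it has order $s^{1/2}$ on $\partial B_s$. By \eqref{markov}, along a radial segment of length $\log^2s/h(s)$ it changes by $O(s^{1-d/2}\log^2s)$. This is $o(s^{1/2})$ because $d\ge2$. In case (III), $(\log f_\ell)'=O(s)$ on the segment for $\ell\le4s^2$. Since $s\log^2s/h(s)\to0$, the claim follows from \eqref{fock}.

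(2) Put $\Sigma_\ell=\sum_{j\le\ell}Y_j$. We claim that $\Sigma_\ell(\theta,\theta')=o(\Sigma_\ell(\theta,\theta))$ as $\ell\to\infty$. In case (II) with $d\ge3$ and $\theta'\ne-\theta$, this holds because the normalized Gegenbauer polynomials $Y_j(\theta,\theta')/N_j$ tend to $0$. In all other situations $Y_j$ is $N_j\zeta^j$ or its real part, with $|\zeta|\le1$ and $\zeta\ne1$. Summation by parts then bounds $\Sigma_\ell(\theta,\theta')$ by $CN_\ell=o(\sum_{j\le\ell}N_j)$.

Now write the first sum in \eqref{sectors} as $\sum_\ell(\eta_\ell-\eta_{\ell+1})\Sigma_\ell(\theta,\theta')$. Its coefficients are nonnegative. For any $\ep>0$, the terms with $\ell\ge\ell_0(\ep)$ contribute at most $\ep h(s)$. The others contribute $O(s)=o(h(s))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lune}]
If $|y|>s$, then $A$ contains a ball of radius $s/4$, and $K^s(x,x)\ge c$ suffices. Otherwise put $w=\min\{|y|,\log^2s/h\}$. Let $x=(s+t)\theta$ with $\theta\cdot y\ge\frac34|y|$ and $b/h<t<w/20$. Then
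\[
|x-y|^2\le(s+t)^2-s|y|/2\le s^2-s|y|/3<(s-b/h)^2,
\]
so $x\in A$. By Lemma \ref{edge}(1), these points contribute at least $ch(w/20-b/h)\ge chw/40$.
\end{proof}

\subsection{Estimates on the manifold}
Define $r=r_n$ by $Vp(r)=r$, and put
\[
\hb:=h(r),\qquad D:=r\log r .
\]
By Theorem \ref{hazard}, $r^{a+1}$ and $r\hb$ have order $\log V$, we have $r_{n,k}\sim r$ and $h(r_{n,k})\sim\hb$, and $p(r-1)=V^{-1+o(1)}$. Comparing the equations that define these radii, and using $a\ge d-1$, we get
\begin{equation}\label{order}
\hb\,(r_{n,1}-r)\to\infty,\qquad \hb\,(r_{n,k+1}-r_{n,k})\sim\log\log V .
\end{equation}
Moreover $D=o(\log V)$, and $D^2=o(\log V)$ in case (III). So in cases (II) and (III), Lemma \ref{gap} gives
\begin{equation}\label{gapV}
\|S_B^{-1}\|\le V^{o(1)}\qquad\text{for all }B\subset B_{4D}.
\end{equation}

At each $x\in M$ we use a chart $\psi_x:B_{4D}\to M$ centered at $x$. It is given by normal coordinates in cases (I) and (II), and by holomorphic coordinates that are isometric at $x$ in case (III). The metric in this chart is Euclidean up to $O(V^{-c})$ in every fixed $C^j$ norm. Hence on $B_{3D}$ the exponential map is Euclidean up to $O(V^{-c})$ in $C^1$, and the functions $f_y:=\dist(y,\cdot)^2$ satisfy
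\begin{equation}\label{hess}
f_y=|y-\cdot|^2+O(V^{-c}),\qquad I\le\nabla^2f_y\le3I .
\end{equation}
In cases (II) and (III), in a suitable unitary frame, the kernel of $\Phi_n$ in the chart satisfies
\begin{equation}\label{weyl}
K_n(u,v)=K(u,v)+O(V^{-c})\qquad(u,v\in B_{4D}),
\end{equation}
uniformly in $x$. In case (II) this is H\"ormander's local Weyl law \cite[Theorem 4.4]{Ho}, which gives the error $O(D^2/\lambda_n)$. In case (III) it is \cite[Theorem 2.4]{SZ}, which gives the error $O(n^{-1/2+\ep})$ for $|u|,|v|\le\sqrt{\log n}$.

We always regard $X$ as placed in such a chart, with distances measured in the \emph{curved} metric of the chart. Its law is denoted by $P'$. Let $B'$ and $B$ be the geodesic and Euclidean balls with a common center in $B_{2D+1}$ and a common radius $s\in[r-1,2r]$. Then $\|S_{B'}-S_B\|_1\le C\vol(B\triangle B')\le V^{-c}$, and $\|e_y-e_{y'}\|\le CD|y-y'|$ in the chart. By \eqref{gapV},
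\begin{equation}\label{curved}
P'(B'\text{ is empty})\sim p(s),\qquad K^{B'}(y',z')=K^B(y,z)+o(1),
\end{equation}
uniformly for points in the chart with $|y-y'|,|z-z'|\le V^{-c}$. In case (I) the first statement is clear, and we only need the convention after Lemma \ref{palm}.

\begin{defn}
A \emph{hole event in $A\subset B(x,2D)$} is an event that depends only on the points in $A$ and implies that some ball $B(y,r)\subset A$ is empty.
\end{defn}

\begin{lem}\label{transfer}
Fix $q\ge1$. Let $E_i$ be hole events in disjoint sets $A_i\subset B(x_i,2D)$, for $1\le i\le q$. Then
\begin{equation}\label{crude}
\P\Big(\bigcap_iE_i\Big)+\prod_iP'(E_i)\le V^{-q+o(1)} .
\end{equation}
In cases (II) and (III), suppose further that $\|\1_{A_i}K_n\1_{A_j}\|_2^2\le V^{-1/2}$ for $i\ne j$. Then in all cases
\begin{equation}\label{sharp}
\Big|\P\Big(\bigcap_iE_i\Big)-\prod_iP'(E_i)\Big|\le V^{-q-c}.
\end{equation}
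\end{lem}

\begin{proof}
Let $A=\bigcup A_i$. We first show that, under the further assumption, the law of $\Phi_n\cap A$ is $V^{-c}$-close to that of independent copies of $X$ on the sets $A_i$.

In case (I) on the sphere, the Legendre bound in \cite[Section 3.1]{FGY} gives $|K_n(x,y)|^2\le C(\lambda_n\sin\vartheta)^{-(d-1)}\lambda_n^{-1}$, where $\vartheta$ is the angle between $x$ and $y$. Integrating over balls of radius $2D$, we get $\|\1_AK_n\1_A\|_2^2\le CD^{d+1}/\lambda_n$. So Lemma \ref{compare}(2) applies in the charts with $\ep=V^{-c}$ and $v=V^{o(1)}$. It also covers the Poisson process.

In cases (II) and (III), let $\cK$ be $\1_AK_n\1_A$ transported unitarily to the charts. Let $\cK'$ be the direct sum of the corresponding restrictions of $K$, and put $\Delta=\cK-\cK'$. By \eqref{weyl} and the assumption, $\|\Delta\|_2+|\tr\Delta|\le V^{-c}$. Let $\Pi$ project, on each $A_i$, onto the polynomials of degree at most $\log V$. In case (III) use holomorphic polynomials times $e^{-|u|^2/2}$. Then $\Pi$ has rank $V^{o(1)}$. Taylor's formula for $e^{iu\cdot\xi}$, respectively $e^{u\cdot\bar v}$, and our bounds on $D$ give $\tr\Pi^\perp\cK'\le V^{-1}$. Hence
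\[
\tr\Pi^\perp\cK\le\tr\Pi^\perp\cK'+|\tr\Delta|+(\operatorname{rank}\Pi)^{1/2}\|\Delta\|_2\le V^{-c}.
\]
Since $\cK$ and $\cK'$ are positive,
\[
\|\Delta\|_1\le2(\operatorname{rank}\Pi)^{1/2}\|\Delta\|_2+\tr\Pi^\perp\cK+\tr\Pi^\perp\cK'\le V^{-c}.
\]
By \eqref{gapV}, both operators are at most $1-\eta$ with $\eta=V^{-o(1)}$. So Lemma \ref{compare}(1) applies.

Next, using a net of mesh one, we cover $E_i$ by $V^{o(1)}$ events of the form $\{B(y,r-1)\text{ is empty}\}$ with $B(y,r-1)\subset A_i$. By \eqref{curved}, each has $P'$-probability $V^{-1+o(1)}$. Split $\bigcap E_i$ into disjoint parts, each contained in an intersection of $q$ such events. Closeness gives \eqref{sharp}. For $q=1$ the further assumption is vacuous, so each of these balls is empty with $\P$-probability $V^{-1+o(1)}$. Now \eqref{crude} follows from \eqref{fischer}.
\end{proof}

\section{Proof of Theorem \ref{hazard}}\label{sec:hazard}

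In case (I), $p(s)=e^{-\kappa_ds^d}$. In case (III), formula \eqref{focketa} shows that $\eta_\ell(s)/(2s)\to(1-\tau)_+$ when $\ell/s^2\to\tau$. The terms with $\ell\ge4s^2$ are negligible, so by bounded convergence
\[
h(s)\sim\frac{2s^{2m+1}}{(m-1)!}\int_0^1\tau^{m-1}(1-\tau)d\tau=\frac{2s^{2m+1}}{(m+1)!}.
\]

In case (II), put $e_\nu(s)=\int_0^s\chi_\nu\le s^2/4$. For integer $\nu$, the hard edge formula of Forrester and Hughes \cite{FH} reads
\[
e^{-e_\nu(s)}=e^{-s^2/4}\int_{U(\nu)}e^{s\operatorname{Re}\tr U}dU .
\]
For this integral with $s=\gamma\nu$, we use the asymptotics of Gross and Witten, proved in \cite{Jo}. Its logarithm, divided by $\nu^2$, tends to $\gamma^2/4$ if $\gamma\le1$ and to $\gamma-\frac34-\frac12\log\gamma$ if $\gamma>1$. By monotonicity in $\nu$ and $s$, for integer and half-integer $\nu$ with $\nu/s\to\alpha>0$,
\[
\frac{e_\nu(s)}{s^2}\to\omega(\alpha):=\Big(\frac14-\alpha+\frac34\alpha^2-\frac{\alpha^2}2\log\alpha\Big)\1[\alpha<1].
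\]
For $\nu\ge2s$, the bound $|J_\nu(x)|\le(ex/2\nu)^\nu$ shows that $\mathcal B_\nu$ has trace at most $s^2(e/4)^{2\nu}$ on $(0,s)$. These terms are therefore negligible. Since $\omega(1)=\omega'(1)=0$ and $\omega''=-\log\alpha$ on $(0,1)$, two integrations by parts give
\[
-\log p(s)=\sum_\ell N_\ell\,e_{\ell+(d-2)/2}(s)\sim\frac{2s^{d+1}}{(d-2)!}\int_0^1\alpha^{d-2}\omega(\alpha)d\alpha=\frac{2s^{d+1}}{(d+1)\,(d+1)!}.
\]
By \eqref{chi}, $sh(s)$ is nondecreasing. So we may differentiate this relation, by comparing integrals over $[s,(1+\ep)s]$ and $[(1-\ep)s,s]$. This gives $h(s)\sim2s^d/(d+1)!$. \qed

\section{Proof of Theorem \ref{poisson}}

Partition $M$ into $O(V/D^d)$ cells $Q_j\subset B(x_j,D)$, by cutting a fixed triangulation with coordinate grids of mesh $cD$. Let $Q_j^\circ$ be the set of points of $Q_j$ at distance more than $3r$ from its complement. Since $r/D\to0$, the sets $Q_j\setminus Q_j^\circ$ have total volume $o(V)$. We first study $X$ in the chart of one cell. All estimates are uniform in the cell.

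\subsection{Critical simplices in one cell}

\begin{lem}\label{intensity}
Under $P'$, the critical $k$-simplices with center $z\in Q_j$ and radius $s\in[r,2r]$ have intensity
\[
(1+o(1))\,C_{d,k}\,s^{k-d}h(s)^{k+1}p(s)\,dz\,ds .
\]
\end{lem}

\begin{proof}
We parametrize ordered tuples by $(z,s,\theta)\mapsto(\exp_z(s\theta_i))_i$. Here $\Theta_k$ is an open subset of the compact manifold whose points are a $k$-plane together with $k+1$ unit vectors in it. The parameter space has dimension $(k+1)d$. The map is injective, because by \eqref{hess} $z$ is the unique minimizer of $\max_if_{x_i}$.

In the Euclidean metric, homogeneity shows that the Jacobian is $s^{dk-1}\mathcal J(\theta)$ with $\mathcal J$ bounded. By the definition of $\gamma_{d,k}$,
\[
\int_{\Theta_k}\mathcal J=(k+1)!\,dk\,\gamma_{d,k}.
\]
The curved map is within $V^{-c}$ of the Euclidean one in $C^1$, so its Jacobian is $s^{dk-1}(\mathcal J(\theta)+o(1))$. By Lemma \ref{palm} and \eqref{curved}, the ordered critical simplices have intensity
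\begin{equation}\label{full}
s^{dk-1}p(s)\Big(\frac{h(s)}{\sigma_s}\Big)^{k+1}\big(\mathcal J(\theta)\,\varrho_s(\theta)+o(1)\big)\,dz\,ds\,d\theta .
\end{equation}
Here $\varrho_s(\theta)\in[0,1]$ is the determinant of the matrix $\sigma_sK^s(s\theta_i,s\theta_j)/h(s)$, and we used $h(s)/\sigma_s\ge c$. By Lemma \ref{edge}(2), $\varrho_s\to1$ pointwise. Integrating over $\theta$ and dividing by $(k+1)!$ proves the lemma.
\end{proof}

By \eqref{center} and Theorem \ref{hazard}, the marks therefore have intensity $(1+o(1))V^{-1}e^{-t}dz\,dt$, uniformly for bounded $t$.

Fix $t_1$ and a Borel set $G\subset\{1,\dots,d\}\times M\times[-t_1,t_1]$. Consider the critical simplices with mark in $G$ and center in $Q_j$. Call one of them \emph{crowded} if there is another one of at least the same dimension, called its \emph{partner}.

\begin{lem}\label{crowded}
Under $P'$, the expected number of crowded simplices in $Q_j$ is $o(\vol Q_j/V)$.
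\end{lem}

\begin{proof}
Let $\tau$ be a critical $k$-simplex with parameters $(z,s,\theta)$ and mark in $G$. We work under its Palm law. Fix a small $\ep$ and a large $T$. We discard three exceptional situations.

(a) Some proper subset of $\{\theta_0,\dots,\theta_k\}$ has its convex hull within $\ep$ of $0$. By \eqref{full}, the share of the intensity carried by such $\theta$ tends to $0$ as $n\to\infty$ and then $\ep\to0$.

(b) Some point outside $\tau$ lies within distance $s+\ep/\hb$ of $z$. By Lemma \ref{palm}, Lemma \ref{edge}(1) and \eqref{curved}, this has probability at most $2\ep$.

(c) There is a partner whose center $z'$ satisfies $|z'-z|>T/\hb$. By \eqref{order}, its radius is at least $s-3t_1/\hb$. Round $z'$ to a point $y$ of the grid $z+\mathbb Z^d/h(s)$. Then the Euclidean ball with center $y$ and radius $s-b/h(s)$ is empty, for some $b=b(t_1,d)$. By Lemmas \ref{palm} and \ref{lune}, and a union bound over $y$, for large $T$ the probability is at most
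\[
C\sum_{w\in\mathbb Z^d,\ |w|\ge T/2}e^{-c|w|}+C(D\hb)^de^{-c\log^2r}.
\]
This tends to $0$ as $n\to\infty$ and then $T\to\infty$.

It remains to show that, for large $n$, there is no partner $\tau'$ outside these situations. Suppose there is one, with center $z'$ and radius $s'$, so that $|z-z'|\le T/\hb$. The function $\dist(\cdot,X)$ is $1$-Lipschitz, so $|s-s'|\le2T/\hb$. By \eqref{order}, $\tau'$ has dimension $k$. Hence $\tau\cap\tau'$ is a proper subset of $\tau$.

Criticality gives convex weights $v_y$ and $w_y$ with
\[
\sum_{y\in\tau}v_y\nabla f_y(z)=0,\qquad\sum_{y\in\tau'}w_y\nabla f_y(z')=0 .
\]
The ball $B(z',s')$ is empty. Taylor's formula and \eqref{hess} give
\[
s'^2\le\sum_{y\in\tau}v_yf_y(z')\le s^2+\frac{3T^2}{2\hb^2},\qquad
\sum_{y\in\tau'}w_yf_y(z)\le s'^2+\frac{3T^2}{2\hb^2}\le s^2+\frac{3T^2}{\hb^2}.
\]
Now $f_y(z)=s^2$ for $y\in\tau$. Since (b) fails, $f_y(z)\ge s^2+2s\ep/\hb$ for $y\notin\tau$. So $\tau'\setminus\tau$ has total weight $O(T^2/(\ep r\hb))=o(1)$.

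By \eqref{hess} we also have $|\sum_{y\in\tau'}w_y\nabla f_y(z)|\le3T/\hb$. Each of these gradients is $O(r)$, and for a vertex $y=\exp_z(s\theta_i)$ of $\tau$ it is $-2s(\theta_i+o(1))$. Hence some convex combination of the $\theta_i$ belonging to $\tau\cap\tau'$ is $o(1)$. This is situation (a), a contradiction.
\end{proof}

\subsection{Factorial moments}
Keep $G$ as above. Let $E_j$ be the event that some critical simplex with mark in $G$ has its center in $Q_j^\circ$. It is a hole event in $Q_j$. Among the simplices counted in one cell, all but at most one are crowded. So Lemmas \ref{intensity} and \ref{crowded} give $\sum_jP'(E_j)\to\mu(G)$.

Call a pair $i\ne j$ \emph{bad} if $\|\1_{Q_i}K_n\1_{Q_j}\|_2^2>V^{-1/2}$. In case (I) no pair is called bad. Because $K_n$ is a projection,
\[
\sum_i\|\1_{Q_i}K_n\1_{Q_j}\|_2^2=\int_{Q_j}K_n(x,x)dx\le CD^d .
\]
Thus at most $V^{q-1/2+o(1)}$ of the $q$-tuples of distinct cells contain a bad pair. We apply \eqref{crude} to these tuples and \eqref{sharp} to the others. Since $\max_jP'(E_j)\to0$, we get
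\[
\sum_{j_1,\dots,j_q\text{ distinct}}\P(E_{j_1}\cap\dots\cap E_{j_q})=\Big(\sum_jP'(E_j)\Big)^q+o(1)\to\mu(G)^q .
\]
Therefore $\sum_j\1_{E_j}$ converges to the Poisson law with mean $\mu(G)$.

This sum differs from $L_n(G)$ only if, for some $j$, two of the simplices have centers in $Q_j$ or one has its center in $Q_j\setminus Q_j^\circ$. These are hole events in $B(x_j,2D)$. By Lemmas \ref{intensity} and \ref{crowded}, the sum of their $P'$-probabilities tends to $0$. By \eqref{sharp} with $q=1$, the same holds under $\P$. This proves Theorem \ref{poisson} for bounded $G$.

Finally we control large radii. If the covering radius $R$ is at least $2r$, then a ball of radius $3r/2$ centered on a fixed net of mesh one is empty. As $(3/2)^{a+1}>2$, we have $p(3r/2)\le V^{-2}$ for large $n$. By \eqref{sharp} and \eqref{curved},
\begin{equation}\label{cover}
\P(R\ge2r)\to0 .
\end{equation}
Every critical radius is at most $R$. On $[r,2r]$ the function $h$ has order $\hb$, and $\int_s^\infty hp=p(s)$. So Lemma \ref{intensity} and \eqref{sharp} show that a critical simplex with radius at most $2r$ and with $t>t_1$ exists with probability at most $Ce^{-t_1}+o(1)$. Letting $t_1\to\infty$ completes the proof. \qed

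\section{Proof of Theorem \ref{main}}

\subsection{Births and deaths}
The next lemma is the usual Morse theory of the \v Cech filtration \cite{BE,BO}. We include the argument in the form we need.

\begin{lem}\label{morse}
For large $n$, almost surely, the critical simplices of radius at most $2r$ have distinct radii, and the homology of $U_s$, $0<s\le2r$, changes only at these radii. When $s$ passes the radius of a critical $k$-simplex, either one class is born in $H_k$ or one class dies in $H_{k-1}$.
\end{lem}

\begin{proof}
By the functorial nerve lemma \cite{CO}, we may replace $U_s$ by the complex of those $\sigma\subset\Phi_n$ whose smallest enclosing ball has radius less than $s$. By \eqref{hess} this ball is unique. Its center is characterized by the condition that $0$ lies in the convex hull of the directions to the points of $\sigma$ on its boundary. By Carath\'eodory's theorem, a minimal $\tau\subset\sigma$ with the same ball is a single point or has the form $\{\exp_z(s\theta_i)\}$ with $\theta\in\Theta_k$.

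The process has joint intensities. So almost surely no further point lies on the boundary of the ball of such a set $\tau$. Also, distinct such sets almost surely have distinct positive radii. Indeed, one of them has a vertex $x$ that is not in the other. Its radius is a Lipschitz function of $x$, with a positive derivative in the outward direction, so the relevant level sets are null.

Thus the simplices that enter at the radius of $\tau$ are exactly those lying between $\tau$ and the set of all points in its closed ball. If the open ball is not empty, they span an acyclic relative chain complex. Otherwise $\tau$ is critical, and it is the only simplex attached.
\end{proof}

\subsection{The uncovered set}
Put $Z_s=M\setminus U_s$ and
\[
\delta=\frac{\log^2r}{\hb},\qquad \delta'=\frac{2\delta^2}r=o(1/\hb).
\]
Let $R_k$ be the largest radius of a critical $k$-simplex, with $R_0=0$.

\begin{lem}\label{vacant}
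With probability tending to one, the following hold for all $s\in[r,2r]$.
\begin{enumerate}
\item For $k\le d-1$, the map $H_k(U_s)\to H_k(M)$ is onto.
\item For $0\le k\le d-2$, it is an isomorphism whenever $s>R_k+\delta'$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, with probability tending to one, no two points of $Z_r$ are at a distance in $[\delta,4\delta]$. The existence of such a pair with one point in $Q_j$ is a hole event in $B(x_j,2D)$. Round both points to the grid $\mathbb Z^d/\hb$. We get two empty Euclidean balls of radius $r-C/\hb$ whose centers are at least $\delta/2$ apart. By Lemmas \ref{palm} and \ref{lune}, each such choice has $P'$-probability at most $Cp(r)e^{-c\log^2r}$. There are at most $r^C$ choices in each cell, and $Vp(r)=r$. Summing over cells and using \eqref{sharp} proves the claim.

On this event $Z_r$ splits into compact groups of diameter at most $\delta$, at mutual distances greater than $4\delta$. For each group, use the chart centered at one of its points, and form the Euclidean convex hull of the part of the group that lies in $Z_s$. These hulls are disjoint. Let $W$ be their union.

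Let $\bar y=\sum_iv_iy_i$ be a convex combination of points of $Z_s$ from one group, and let $x\in\Phi_n$ be within distance $3r$ of the group. By \eqref{hess},
\[
f_x(\bar y)\ge\sum_iv_if_x(y_i)-\tfrac32\sum_iv_i|y_i-\bar y|^2\ge s^2-2\delta^2 .
\]
The other points of $\Phi_n$ are at distance more than $s$ from $\bar y$. Hence $\bar y\in Z_{s-\delta'}$, and
\begin{equation}\label{sandwich}
U_{s-\delta'}\subset M\setminus W\subset U_s .
\end{equation}
By excision and convexity, $H_j(M,M\setminus W)=0$ for $j\ne d$. So $H_k(M\setminus W)\to H_k(M)$ is onto for $k\le d-1$ and bijective for $k\le d-2$. This proves (1).

If $s-\delta'>R_k$, no class is born in $H_k$ between $s-\delta'$ and $s$, by Lemma \ref{morse}. By \eqref{sandwich}, $H_k(M\setminus W)\to H_k(U_s)$ is then onto. Its composition with $H_k(U_s)\to H_k(M)$ is bijective, which proves (2).
\end{proof}

\subsection{Identification of the thresholds}
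Let $R_d'$ be the second largest radius of a critical $d$-simplex. By Theorem \ref{poisson}, the variables $h(r_{n,k})(R_k-r_{n,k})$, $1\le k\le d$, converge jointly to independent Gumbel variables. Indeed, their joint distribution function is $\P(L_n(G)=0)$ for $G=\bigcup_k\{k\}\times M\times(t_k,\infty)$. In the same way, the distribution function of $h(r_{n,d})(R_d'-r_{n,d})$ tends to $(1+e^{-t})\exp(-e^{-t})$.

By \eqref{order} and \eqref{cover}, with probability tending to one,
\[
r<R_1,\qquad R_{k-1}+\delta'<R_k\quad(1\le k\le d),\qquad R_{d-1}<R_d',\qquad R<2r .
\]
We work on this event, and on those of Lemmas \ref{morse} and \ref{vacant}.

Let $1\le k\le d-2$. Lemma \ref{vacant}(2) gives $T_k\le R_k+\delta'$. It also shows that $H_{k-1}(U_{R_k})$ injects into $H_{k-1}(M)$. So no class of $H_{k-1}$ can die at $R_k$, and by Lemma \ref{morse} a class is born in $H_k$. By Lemma \ref{vacant}(1), $H_k(U_{R_k})$ already maps onto $H_k(M)$. Hence just after $R_k$ the dimension of $H_k(U_s)$ exceeds that of $H_k(M)$. Thus
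\[
R_k\le T_k\le R_k+\delta' .
\]

Above $R_{d-1}$, only critical $d$-simplices remain. A class is born in $H_d$ exactly when $U_s$ becomes $M$, and no critical radius exceeds $R$. So $T_d=R=R_d$. Each of the other remaining critical simplices kills a class of $H_{d-1}$, and nothing more is born there. Hence $T_{d-1}=R_d'$.

Since $\hb\delta'\to0$, the limit laws of $R_k$ and $R_d'$ pass to the thresholds. This proves Theorem \ref{main}. \qed

\end{document}
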